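\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\oo}{\mathfrak o}
\newcommand{\s}{\mathfrak s}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\sH}{\overline H}
\newcommand{\cH}{\check H}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\out}{\operatorname{out}}
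\newcommand{\inn}{\operatorname{in}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Virtual fundamental cycles from a single branched chart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pardon's theorem that an implicit atlas determines a
virtual fundamental cycle, including the construction of Floer-type homology
groups and $S^1$-localization. As in the original, the atlases are only
topological.

An explicit formula turns a finite atlas into one space, which is locally the
product of a manifold with some trees. The virtual fundamental class is an Euler
class on this space. Floer differentials are degrees of continuous maps, chosen
using the extension theorems of Tietze and of dimension theory. The same choices,
made on the quotient by $S^1$, prove localization.
\end{abstract}

\section{Introduction}

Pardon \cite{P} separates the counting of pseudo-holomorphic curves into two
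independent steps:
\[
\text{Moduli spaces}\;\Longrightarrow\;\text{Implicit atlases}
\;\Longrightarrow\;\text{Virtual classes and Floer complexes}.
\]
The first step is analysis. The second, the ``VFC package'', is the main result of
\cite{P}. It is a theorem of topology, proved in
\cite[\S\S4--8, Appendix A]{P} by means of homotopy sheaves, homotopy colimits,
cofibrant replacements, and special models of equivariant chains. In this paper, we
prove it under the same hypotheses without these tools. We take the definitions
from \cite{P}, and we use none of its results.

The closest earlier work is that of McDuff \cite{M}. She builds one weighted
branched manifold from an atlas and obtains the virtual class from its fundamental
class. Her construction assumes an equivariant submersion axiom, passes through
shrinkings, reductions, and compatible collars, and does not treat Floer homology.
Our space is a variant of hers which needs none of this preparation. Both rest on
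Pardon's deformation to the normal cone $s_\alpha=t_\alpha e_\alpha$
\cite[\S4.2]{P}. Combining local obstruction spaces with cutoff functions is older;
see Ruan \cite{Ru}. Abouzaid \cite{A} recasts Pardon's chain level theory in
categorical terms. The global Kuranishi charts of Abouzaid--McLean--Smith
\cite{AMS}, applied to Floer theory by Bai--Xu \cite{BX} and Rezchikov \cite{Re},
come from the geometry of curves rather than from an abstract atlas.

We also borrow outer collars from Fukaya--Oh--Ohta--Ono \cite{FOOO}, and from
Fukaya--Ono \cite{FO} (see also Liu--Tian \cite{LT}) the strategy of perturbing
until spaces of negative dimension, including quotients by $S^1$, are empty. The
comparison of choices along degenerate simplices follows \cite[\S7]{P}.

\subsection{The main result}

The terms below are defined in \S\ref{sec:atlas}, \S\ref{sec:flow}, and
\S\ref{sec:loc}. We write $\sH_\bullet$ for Steenrod homology and $\theta$ for the
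Thom class of a vector space.

\begin{theorem}[The VFC package]\label{main}
Work over a commutative ring $R$ in which the orders of all covering groups
$\Gamma_\alpha$ are invertible.
\begin{enumerate}
\item[\rm(I)] Let $X$ be a compact Hausdorff space with a locally orientable
implicit atlas $A$ of dimension $d$ with boundary. For finite $A$ there are
canonical complexes $C^\bullet_\vir(X\rel\partial;A)$ and $C^\bullet_\vir(X;A)$,
canonical isomorphisms
\begin{equation}\label{iso}
H^\bullet_\vir(X\rel\partial;A)=\cH^\bullet(X,\partial X;\oo_X),\qquad
H^\bullet_\vir(X;A)=\cH^\bullet(X;\oo_X),
\end{equation}
and a canonical chain map
\begin{equation}\label{push}
C^{d+\bullet}_\vir(X\rel\partial;A)\to
C_{\dim E_A-\bullet}(E_A,E_A\setminus0;\oo_{E_A}^\vee)^{\Gamma_A}.
\end{equation}
The resulting map $\cH^d(X,\partial X;\oo_X)\to R$ is evaluation on a canonical
class $[X]^\vir\in\sH_d(X,\partial X;\oo_X^\vee)$. This class is unchanged by
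shrinking the atlas or passing to a subatlas, and so is defined for infinite $A$
too. It respects disjoint unions and products, and
$\partial[X]^\vir=[\partial X]^\vir$. If one regular locus $X_I^\reg$ covers $X$,
then
\begin{equation}\label{onechart}
[X]^\vir=|\Gamma_I|^{-1}(\psi_{\varnothing I})_*
\bigl(s_I^*\theta\cap[X_I^\reg]\bigr).
\end{equation}
In particular $[X]^\vir=[X]$ if $X=X^\reg$.

\item[\rm(II)] Let $X$ be a $\Pi$-equivariant flow category diagram over a
semisimplicial set $\Sigma$, with an implicit atlas and coherent orientations.
Every coherent system of perturbations over a (possibly empty) subcomplex extends
over $\Sigma$. Such a system assigns to each $\ell$-simplex $\sigma$ an
$R[[\Pi]]$-linear map $\phi_\sigma:R[[\PP_{\sigma(0)}]]\to R[[\PP_{\sigma(\ell)}]]$
of degree $1-\ell$, and
\begin{equation}\label{master}
\sum_{k=0}^\ell(-1)^k\phi_{\sigma|[k\ldots\ell]}\,\phi_{\sigma|[0\ldots k]}
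=\sum_{k=1}^{\ell-1}(-1)^k\phi_{\sigma|[0\ldots\hat k\ldots\ell]}.
\end{equation}
If the flow spaces are regular, these maps count the zero-dimensional ones. If
$\Sigma$ is simplicial and $X$ is unital, the resulting diagram $\HH(X)$ in the
homotopy category of complexes is independent of the system, up to canonical
isomorphism. It commutes with pullback and extension of scalars, and is unchanged
by shrinking the atlas or passing to a subatlas.

\item[\rm(III)] In {\rm(I)}, suppose the atlas is $S^1$-equivariant and locally
$S^1$-orientable, and the action on $X$ is almost free. Then $[X]^\vir$ pushes
forward to zero on $X/S^1$. In {\rm(II)}, suppose $X$ is unital, $S^1$ acts on all
the data, and $X=X^0\sqcup X^1$ is a splitting with the action on $X^1$ almost
free. Then $\HH(X)=\HH(X^0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem asserts that objects with these properties exist. Our construction
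replaces the one in \cite{P}; we do not prove that the two agree.
\end{remark}

\subsection{Construction of virtual fundamental cycles}

Suppose $A=\{\alpha\}$. Consider the family of spaces over $t\in\RR$ with fibers
\[
X^\reg\times E_\alpha\quad(t<0),\qquad
(X^\reg\cap U_\alpha)\times E_\alpha\quad(t=0),\qquad
X_\alpha^\reg\quad(t>0),
\]
where $U_\alpha\subseteq X$ is the footprint of the chart. The fibers are joined by
the equation $s_\alpha(x)=\max(t,0)\,e$. By the submersion axiom, the total space
$N$ is a manifold except along $t=0$, where one branch divides into
$|\Gamma_\alpha|$ branches. We recover $X$, up to the action of $\Gamma_\alpha$, by
imposing $e=0$ and $t=\rho(x)$ for a suitable cutoff function $\rho$.

Substituting $t=\rho(x)$ at the outset would spoil the local structure, since
$\rho$ is only continuous. So we keep $t$ as a variable and treat $t-\rho$ as part
of the section. The same formula works for any finite atlas. It involves no choices
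and commutes with products, which is what Floer theory needs.

\subsection{Example applications}

In \cite[\S\S9--10, Appendices B--C]{P}, implicit atlases are constructed on
moduli spaces of stable maps and of Floer trajectories. Those sections use the
abstract theory only through statements contained in Theorem \ref{main}. Applied to
those atlases, the theorem therefore gives Gromov--Witten invariants, Hamiltonian
Floer homology and its calculation, and the rational Arnold conjecture. We do not
reprove the existence of these atlases, and Theorem \ref{main} does not depend on
it.

\subsection{How to read this paper}

In \S\ref{sec:atlas}, we recall implicit atlases and list the classical facts we
use. In \S\ref{sec:N}, we construct the space $N$. Parts (I), (II), and (III) of
the theorem are completed in \S\ref{sec:class}, \S\ref{sec:floer}, and
\S\ref{sec:loc} respectively. A reader interested only in Floer homology may skip
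\S\ref{sec:cochains}.

\section{Implicit atlases}\label{sec:atlas}

\subsection{Definition}

\begin{definition}[Implicit atlas with boundary {\cite[\S3]{P}}]
An \emph{implicit atlas} of dimension $d$ on a compact Hausdorff space $X$ has an
index set $A$. Each $\alpha\in A$ comes with a finite group $\Gamma_\alpha$ and a
finite-dimensional real representation $E_\alpha$. For finite $I\subseteq A$, put
$\Gamma_I=\prod_I\Gamma_\alpha$ and $E_I=\bigoplus_IE_\alpha$. We are given
Hausdorff $\Gamma_I$-spaces $X_I$ (the \emph{thickenings}) with $X_\varnothing=X$,
equivariant maps $s_I=(s_\alpha):X_I\to E_I$, and invariant closed subsets
$\partial X_I$. For $I\subseteq J$ we are given invariant open subsets
$X_I^\reg,U_{IJ}\subseteq X_I$ and $\Gamma_J$-equivariant maps
\[
\psi_{IJ}:X_J\cap s_{J\setminus I}^{-1}(0)\to U_{IJ}.
\]
The axioms are as follows.
\begin{enumerate}
\item[(A1)] $\psi_{IJ}$ is the topological quotient by $\Gamma_{J\setminus I}$, and
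$y\in\partial X_J$ iff $\psi_{IJ}(y)\in\partial X_I$. Also $\psi_{II}=\mathrm{id}$,
$\psi_{IJ}\psi_{JL}=\psi_{IL}$, and $s_I\psi_{IJ}=s_I$.
\item[(A2)] $U_{IJ}\cap U_{IJ'}=U_{I,J\cup J'}$, and
$\psi_{IJ}^{-1}(U_{IL})=U_{JL}\cap s_{J\setminus I}^{-1}(0)$ for $J\subseteq L$.
\item[(A3)] Suppose $\psi_{IJ}(y)\in X_I^\reg$. Then $y\in X_J^\reg$, its
stabilizer in $\Gamma_{J\setminus I}$ is trivial, and it has an open neighborhood
$B\times D\subseteq X_J$ on which $s_{J\setminus I}$ is the projection to $D$. Here
$D\subseteq E_{J\setminus I}$ is an invariant ball, and $B$ is a topological
manifold of dimension $d+\dim E_I$ whose boundary corresponds to $\partial X_J$.
\item[(A4)] The open sets $V_I=\psi_{\varnothing I}(X_I^\reg\cap s_I^{-1}(0))$
cover $X$.
\end{enumerate}
\end{definition}

Write $U_\alpha=U_{\varnothing\{\alpha\}}$. A \emph{subatlas} is a subset of $A$
which still satisfies (A4); finite ones exist by compactness. A \emph{shrinking} is
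an atlas formed from open subsets of the $X_I$, $X_I^\reg$, and $U_{IJ}$. The
spaces $\partial X_I$ form an atlas on $\partial X$. The spaces $X_I\times X'_{I'}$
form the \emph{product atlas} $A\sqcup A'$ on $X\times X'$.

Let $\oo_I=\oo_{X_I^\reg}\otimes\oo_{E_I}^\vee$, the orientation system of
$X_I^\reg$ twisted by that of $E_I$. By (A3) there are canonical, transitive
identifications $\psi_{IJ}^*\oo_I=\oo_J$. The atlas is \emph{locally orientable} if
stabilizers in $\Gamma_I$ act trivially on $\oo_I$ along $s_I^{-1}(0)$. The $\oo_I$
then descend to a local system $\oo_X$ on $X$.

\begin{convention}
All atlases are locally orientable. Orientation lines are $\ZZ/2$-graded and obey
the Koszul rule. Thom classes and fundamental classes are twisted by them, so they
are even and can be reordered without signs. Homology classes are constructed over
$\ZZ[1/|\Gamma_\alpha|:\alpha\in A]$ and then mapped to $R$.
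\end{convention}

\subsection{Background on homology and dimension}

We use Borel--Moore homology $H^\BM_\bullet$ of locally compact Hausdorff spaces
\cite[Chapter V]{Br}, \cite[Chapter IX]{Iv}. It has proper pushforwards,
restrictions to open sets, boundary maps, cross products, and cap products
$H^k(Y,Y\setminus C)\otimes H_n^\BM(Y)\to H^\BM_{n-k}(C)$ for closed $C$, with the
usual compatibilities. We put
$\sH_\bullet(Y,\partial Y)=H^\BM_\bullet(Y\setminus\partial Y)$; for compact pairs
this is Steenrod homology. We need two general facts.
\begin{enumerate}
\item[(H1)] If $Y$ locally has dimension $\le n$, then $H_j^\BM(Y)=0$ for $j>n$,
and $U\mapsto H_n^\BM(U)$ is a sheaf. A class in $H_n^\BM(Y)$ is determined by its
restriction to the complement of a closed set of dimension $<n$.
\item[(H2)] Let $Y$ be locally a polyhedron whose local homology is free and
concentrated in degree $n$, where it forms a sheaf $\mathcal H$. Then
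$H_c^j(C;\mathcal H)=H_{n-j}(Y,Y\setminus C)$ for closed $C$. Under this duality,
multiplication by a section of $\mathcal H$ becomes cap product with the
corresponding class in $H_n^\BM(Y)$ \cite[V.9--10]{Br}.
\end{enumerate}
We also use three facts on the covering dimension of separable metrizable spaces.
\begin{enumerate}
\item[(D1)] Subspaces of spaces of dimension $\le n$, and countable unions of
closed subsets of dimension $\le n$, have dimension $\le n$
\cite[Theorems III 1, III 2]{HW}.
\item[(D2)] If $W$ is a vector space and $\dim C<\dim W$, then every map from a
closed subset of $C$ to $W\setminus0$ extends over $C$ \cite[Theorem VI 4]{HW}.
\item[(D3)] $\dim(C\times[0,1])=\dim C+1$ for nonempty compact $C$ \cite{Mo}.
\end{enumerate}

\section{The branched space}\label{sec:N}

In this section, we fix a finite atlas $A$ on $X$ and assemble its charts into one
space. Put
\[
W=\RR^A\oplus E_A,\qquad n=d+\dim W.
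\]
For $t\in\RR^A$, put $t_\alpha^+=\max(t_\alpha,0)$, $I(t)=\{\alpha:t_\alpha>0\}$,
and $J(t)=\{\alpha:t_\alpha\ge0\}$.

\subsection{Definition and local structure}

\begin{definition}[Branched space $N$]
Let
\[
N=\Bigl\{(t,e,x)\Bigm|(t,e)\in W,\ \ x\in X^\reg_{I(t)}\cap U_{I(t)J(t)},\ \
s_\alpha(x)=t_\alpha e_\alpha\text{ for }\alpha\in I(t)\Bigr\}.
\]
For $J\subseteq A$, let $P_J\subseteq W\times X_J$ be the subspace of triples
$(t,e,y)$ such that
\[
J(t)\subseteq J,\qquad s_\alpha(y)=t_\alpha^+e_\alpha\ \text{ for }\alpha\in J,
\qquad\psi_{I(t)J}(y)\in X_{I(t)}^\reg.
\]
The maps $\kappa_J:P_J\to N$, $(t,e,y)\mapsto(t,e,\psi_{I(t)J}(y))$, are jointly
surjective, and we give $N$ the quotient topology. The group $\Gamma_A$ acts on $N$
through $e$ and $x$. Let $\partial N$ be the locus where $x\in\partial X_{I(t)}$.
\end{definition}

Let $T_\alpha$ be the tree obtained from $\Gamma_\alpha\times\RR$ by identifying
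all the copies of $(-\infty,0]$.

\begin{lemma}[Local structure of $N$]\label{local}
The space $N$ is Hausdorff. Let $z\in N$, with $I=I(t)$ and $J=J(t)$. Then a
neighborhood of $z$ is homeomorphic to an open subset of
\begin{equation}\label{model}
B\times\prod_{\alpha\in J\setminus I}T_\alpha\times\RR^{A\setminus(J\setminus I)}
\times E_{A\setminus I},
\end{equation}
with $B$ as in {\rm(A3)} and with $\partial N$ corresponding to $\partial B$. Thus
$N$ is locally a polyhedron of dimension $n$.
\end{lemma}

\begin{proof}
We first show that each $\kappa_J$ is a quotient map onto an open subset of $N$.
Let $O\subseteq\kappa_J(P_J)$ have open preimage in $P_J$. We must show that
$\kappa_{J'}^{-1}(O)$ is open for every $J'$. Put $L=J\cup J'$, and let
$P\subseteq P_L$ be the locus where $J(t)\subseteq J\cap J'$. The open maps
$\psi_{JL}$ and $\psi_{J'L}$ induce, by base change, continuous open maps
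$P\to P_J$ and $P\to P_{J'}$ over $N$. Now $\kappa_J(P_J)$ is the locus where
$J(t)\subseteq J$ and $x\in U_{I(t)J}$. So by (A2) the image of $P\to P_{J'}$ is
$\kappa_{J'}^{-1}(\kappa_J(P_J))$. Hence $\kappa_{J'}^{-1}(O)$ is the image of an
open subset of $P$, and is open.

Now let $z,I,J$ be as in the statement. Lift $z$ to $P_J$, obtaining $y\in X_J$.
Choose $B\times D\ni y$ as in (A3), so small that its translates under
$\Gamma_{J\setminus I}$ are disjoint. For $I\subseteq I'\subseteq J$, the point
$\psi_{I'J}(y)$ lies in the open set $X_{I'}^\reg$ by (A3). So we may assume that
$\psi_{I'J}$, where defined, maps $B\times D$ into $X_{I'}^\reg$.

Let $P'\subseteq P_J$ be the open set of $(t,e,y')$ with $I\subseteq I(t)$ and
$y'=\gamma\cdot(b,v)$, where $\gamma\in\Gamma_{J\setminus I}$ and
$(b,v)\in B\times D$. The regularity condition is automatic here. The equations
indexed by $J\setminus I$ read $\gamma v=(t_\alpha^+e_\alpha)_{\alpha\in J\setminus I}$
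and determine $v$. Those indexed by $I$ then determine
$e_\alpha=s_\alpha(y')/t_\alpha$. Hence $(\gamma,b,t,e_{A\setminus I})$ are
coordinates on $P'$:
\[
P'=\Gamma_{J\setminus I}\times Q,\qquad
Q\subseteq B\times\RR^A\times E_{A\setminus I}\ \text{ open}.
\]
By (A1), the fibers of $\kappa_J$ are the orbits of $\Gamma_{J\setminus I(t)}$
acting on $y'$. So $P'$ is saturated, and on $P'$ the map $\kappa_J$ forgets
exactly those components $\gamma_\alpha$ for which $t_\alpha\le0$. This gives
\eqref{model}.

Finally, the continuous map $(t,e):N\to W$ separates points with different
$(t,e)$. Distinct points with the same $(t,e)$ lift to different
$\Gamma_{J\setminus I}$-orbits in the Hausdorff space $X_J$. Their neighborhoods
$\kappa_J(P')$ can therefore be chosen disjoint.
\end{proof}

We call the images of the sets $\{\gamma\}\times Q$ the \emph{sheets} through $z$.
They are $n$-manifolds, closed in $\kappa_J(P')$.

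\subsection{The fundamental class}

The systems $\oo_J$ on the spaces $P_J$ descend to a local system $\oo$ on $N$,
which in \eqref{model} is $\oo_B\otimes\oo_{E_I}^\vee$. The orientation system of
each sheet is thus $\oo\otimes\oo_W$.

Let $N^*\subseteq N$ be the locus where no $t_\alpha$ vanishes. It is a manifold:
the part with $I(t)=I'$ is open in $X_{I'}^\reg\times\RR^A\times E_{A\setminus I'}$.
These coordinates also identify its orientation system with $\oo\otimes\oo_W$. The
two identifications agree, because the change of coordinates is
$s_\alpha=t_\alpha e_\alpha$ with $t_\alpha>0$, for $\alpha\in I'\setminus I$.

\begin{lemma}[Fundamental class of $N$]\label{fund}
There is a unique class $[N]\in\sH_n(N,\partial N;(\oo\otimes\oo_W)^\vee)$ whose
restriction to $N^*$ is $|\Gamma_{I(t)}|^{-1}$ times the fundamental class.
\end{lemma}

\begin{proof}
On the neighborhood in Lemma \ref{local}, take $|\Gamma_J|^{-1}$ times the sum of
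the fundamental classes of the sheets. A point of $N^*$ lies on
$|\Gamma_{J\setminus I(t)}|$ sheets, which coincide near it. So this class has the
required restriction. Since $N\setminus N^*$ has dimension $<n$, these local classes
agree on overlaps and glue uniquely, by (H1).
\end{proof}

\begin{lemma}[Functoriality of $N$]\label{funct}
The following identifications respect topologies and fundamental classes.
\begin{enumerate}
\item[\rm i.] $\partial N$ is the branched space of $\partial X$, and
$\partial[N]=[\partial N]$.
\item[\rm ii.] The branched space of a product is the product of the branched
spaces.
\item[\rm iii.] The branched space of a shrinking is an open subset of $N$.
\item[\rm iv.] Let $N'$ be the branched space of a subatlas $A'$. The open subset
of $N$ where $t_\alpha<0$ for all $\alpha\notin A'$ is
$N'\times\prod_{\alpha\notin A'}(\RR_{<0}\times E_\alpha)$.
\end{enumerate}
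\end{lemma}

\begin{proof}
These are identities of sets by definition, and they match the local models
\eqref{model} and the weights. By (H1), the identities between classes can be
checked locally, where they hold sheet by sheet.
\end{proof}

\subsection{Cutoffs}

Let $N_0\subseteq N$ be the closed locus $e=0$. Define $\pi:N_0\to X$ by
$\pi(t,0,x)=\psi_{\varnothing I(t)}(x)$. The fibers of
$(\pi,t):N_0\to X\times\RR^A$ are the $\Gamma_A$-orbits. This map is continuous and
open, since its composite with each $\kappa_J$ is. So it identifies $N_0/\Gamma_A$
with its image, an open set $\Omega\subseteq X\times\RR^A$. By (A3) we have
$V_I\cap U_{\varnothing J}\subseteq V_J$ for $I\subseteq J$. Hence $(x,t)\in\Omega$
if and only if
\begin{equation}\label{omega}
x\in U_\alpha\text{ whenever }t_\alpha\ge0,\qquad\text{and}\qquad
x\in V_I\text{ for some }I\subseteq I(t).
\end{equation}

\begin{definition}[Cutoff]
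A \emph{cutoff} on a subset of $X$ is a continuous map $\rho$ from it to $\RR^A$
whose graph lies in $\Omega$.
\end{definition}

\begin{lemma}[Cutoffs extend]\label{cutoff}
The fibers of $\Omega\to X$ are contractible. Every cutoff on a (possibly empty)
closed subset extends to $X$.
\end{lemma}

\begin{proof}
Cover $X$ by compact sets $C_I\subseteq V_I$. Choose $\rho^0_\alpha$ equal to $1$
on $\bigcup_{I\ni\alpha}C_I$ and to $-1$ outside $U_\alpha$. Then $\rho^0$ is a
cutoff on $X$.

For $t,t'\in\RR^A$, let $\lambda_u(t,t')$, $u\in[0,1]$, be the broken line from $t$
to $t'$ through their coordinatewise maximum. By \eqref{omega}, if $t$ and $t'$ lie
in a fiber of $\Omega$, so does this line. Hence the fibers are contractible.

Given a cutoff on a closed set $C$, extend it to a continuous map
$\rho':X\to\RR^A$. This is a cutoff on an open set $O\supseteq C$. Choose
$\chi:X\to[0,1]$ equal to $0$ on $C$ and to $1$ outside $O$. Then
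$\lambda_\chi(\rho',\rho^0)$ is the required extension.
\end{proof}

\subsection{Virtual cochain complexes}\label{sec:cochains}

\begin{definition}[Virtual cochain complexes]
Using singular chains, let
\[
C^\bullet_\vir(X\rel\partial;A)=
C_{d+\dim E_A-\bullet}(N,N\setminus N_0;\oo_{E_A}^\vee)^{\Gamma_A}.
\]
Let $C^\bullet_\vir(X;A)$ be its quotient by the chains in $\partial N$. The map
\eqref{push} is pushforward along $e:N\to E_A$.
\end{definition}

\begin{proposition}[Calculation of $H^\bullet_\vir$]\label{duality}
Cap product with $[N]$ induces isomorphisms \eqref{iso}.
\end{proposition}

\begin{proof}
Consider the local homology of $N$ with coefficients in $\oo_W^\vee$. By Lemma
\ref{local} and the K\"unneth formula, it vanishes along $\partial N$. At any other
point $z$ it is concentrated in degree $n$, where it is a sum $\mathcal H_z$ of
copies of $\oo_z$, one for each sheet through $z$.

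Let $z\in N_0\setminus\partial N$. Its stabilizer contains $\Gamma_{J\setminus I}$,
which permutes the sheets simply transitively. The stabilizer also fixes $[N]$ and
acts trivially on $\oo_z$. So its invariants in $\mathcal H_z$ are exactly
$\oo_z\cdot[N]$. Taking invariants is exact, so (H2) shows that cap product with
$[N]$ is an isomorphism
\[
H^j_c(\Omega,\Omega|_{\partial X};\oo_X)\to
H_{n-j}(N,N\setminus N_0;\oo_W^\vee)^{\Gamma_A}.
\]
The fibers of $\Omega\to X$ are contractible open subsets of $\RR^A$. By the Leray
spectral sequence with compact supports, integration along them identifies the left
side with $\cH^{j-|A|}(X,\partial X;\oo_X)\otimes\oo_{\RR^A}^\vee$. This gives the
first isomorphism. The second follows from the first, for $X$ and for $\partial X$,
by $\partial[N]=[\partial N]$ and the five lemma.
\end{proof}

\section{Virtual fundamental classes}\label{sec:class}

In this section, we finish the proof of Theorem \ref{main}(I).

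\subsection{Definition}

Let $M\subseteq N$ be open, and let $F:M\to W$ be continuous with zero set $Y$. Its
\emph{Euler class} is
\[
[F]=F^*\theta\cap[N]|_M\in\sH_d(Y,Y\cap\partial N;\oo^\vee).
\]
It depends only on the germ of $F$ along $Y$. By Lemma \ref{funct}, it commutes
with boundaries and products. If all zeros of a homotopy $F_u$ lie in a closed set
$C$, then $[F_0]=[F_1]$ in the homology of $C$.

\begin{definition}[Global chart and {$[X]^\vir$}]\label{chart}
Given a cutoff $\rho$ on $X$, let $Z\subseteq N_0$ be the preimage of its graph.
Then $Z/\Gamma_A=X$, so $Z$ is compact. A \emph{global chart} $(\rho,M,r)$ consists
of a cutoff $\rho$, a second countable open set $M\subseteq N$ containing $Z$, and a
continuous map $r:M\to\RR^A$ equal to $\rho\circ\pi$ on $M\cap N_0$. Its
\emph{section} is
\[
F=(t-r,\,e):M\to W.
\]
The zero set of $F$ is $Z$, and we define $[X]^\vir=\pi_*[F]$.
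\end{definition}

Such an $M$ is locally compact and metrizable, so global charts exist by the Tietze
theorem. By (D1), $\dim M\le n$.

\subsection{Properties}

\begin{proof}[Proof of Theorem \ref{main}{\rm(I)}]
Take two global charts. The branched space of $X\times[0,1]$ is $N\times[0,1]$. By
Lemma \ref{cutoff} and the Tietze theorem, it has a global chart which agrees at
the two ends with the given ones near their zero sets. Over $X\setminus\partial X$,
the boundary of its class is the difference of the two given classes, placed at the
two ends. Projecting to $X$ shows that these are equal. So $[X]^\vir$ is well
defined.

Global charts restrict to boundaries, and one can form their products and disjoint
unions. A global chart for a shrinking is one for the original atlas. By Lemma
\ref{funct}, this proves the corresponding assertions.

Given a global chart for a subatlas $A'$, put $\rho_\alpha=r_\alpha=-1$ for
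$\alpha\notin A'$. By Lemma \ref{funct}(iv) we get a global chart for $A$. Its
section is the product of the old one with the maps
\begin{equation}\label{idle}
\RR_{<0}\times E_\alpha\to\RR\times E_\alpha,\qquad
(t_\alpha,e_\alpha)\mapsto(t_\alpha+1,e_\alpha).
\end{equation}
Each of these has a single zero, of degree one, so the class is unchanged. Any two
finite subatlases lie in a third, so the class is defined for infinite $A$.

If $X=V_I$, use the subatlas $I$ with $\rho_\alpha=r_\alpha=1$. On
$X_I^\reg\times\RR_{>0}^I$ the section is $(t_\alpha-1,s_\alpha/t_\alpha)_\alpha$.
The linear homotopy to $(t_\alpha-1,s_\alpha)_\alpha$ has constant zero set. This
proves \eqref{onechart}.

Finally, let $\xi\in\cH^d(X,\partial X;\oo_X)$. The class $\xi\cup(t-\rho)^*\theta$
on $\Omega$ has compact support and fiber integral $\xi$. So \eqref{iso} and
\eqref{push} send $\xi$ to
\[
\bigl\langle\pi^*\xi\cup(t-r)^*\theta\cup e^*\theta,\,[N]\bigr\rangle
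=\langle\xi,[X]^\vir\rangle.\qedhere
\]
\end{proof}

\section{Floer-type homology theories}\label{sec:floer}

In this section, we prove Theorem \ref{main}(II). After recalling the definitions,
we attach collars so that each face of a branched space is a product. We then
perturb the sections so that they have no zeros in negative virtual dimension.

\subsection{Flow category diagrams and their implicit atlases}\label{sec:flow}

We restate the definitions of \cite[\S\S7.1--7.2]{P}, labeling a stratum by the
operations which produce it.

Each vertex $v$ of a semisimplicial set $\Sigma$ carries a set $\PP_v$, with a
grading $\gr:\PP_v\to\ZZ$ and an action $a:\PP_v\to\RR$. The graded Novikov module
$R[[\PP_v]]$ consists, in each degree, of formal sums with finitely many terms below
any action level. A \emph{triple} $\tau=(\sigma,p,q)$ consists of an $\ell$-simplex
$\sigma$ and elements $p\in\PP_{\sigma(0)}$ and $q\in\PP_{\sigma(\ell)}$, with
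$a(p)<a(q)$ if $\ell=0$. Put
\[
d(\tau)=\gr(q)-\gr(p)+\ell-1.
\]
There are two kinds of \emph{operation} $g$ on $\tau$. Each has \emph{factors},
which must be triples, and a sign $\epsilon(g)$.
\begin{enumerate}
\item[i.] The \emph{cut} at $(k,p')$ has factors $f_1=(\sigma|[0\ldots k],p,p')$
and $f_2=(\sigma|[k\ldots\ell],p',q)$, and sign $(-1)^{k+\gr(p)}$.
\item[ii.] The \emph{omission} of $k$, for $0<k<\ell$, has the single factor
$f_1=(\sigma|[0\ldots\hat k\ldots\ell],p,q)$, and sign $-(-1)^{k+\gr(p)}$.
\end{enumerate}
We write formulas for cuts; for omissions, delete all reference to $f_2$. Thus
\begin{equation}\label{dims}
d(f_1)+d(f_2)=d(\tau)-1.
\end{equation}

\begin{definition}[Flow category diagram]
A \emph{flow category diagram} consists of compact Hausdorff spaces $X(\tau)$ and
associative maps $X(f_1)\times X(f_2)\to X(\tau)$, one for each operation.

A \emph{stratum} of $\tau$ is the result of successive operations, all of whose
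factors have nonempty spaces. We identify it with its set $\s$ of cuts and
omissions, so subsets of strata are strata. The set $G(\tau)$ of operations $g$ for
which $\{g\}$ is a stratum must be finite. For each stratum, the product of the
spaces of its factors must embed onto a closed set $X(\tau)^\s\subseteq X(\tau)$.
Each point must have a \emph{type}: a stratum $\ttt$ such that the point lies in
$X(\tau)^\s$ iff $\s\subseteq\ttt$.

For fixed $\sigma$, consider the pairs with $X(\sigma,p,q)\ne\varnothing$. We
require that $a(q)-a(p)$ be bounded below, and that for each $p$ only finitely many
such $q$ lie below any action level.

The diagram is \emph{$\Pi$-equivariant} if the group $\Pi$ acts on all the data,
freely on each $\PP_v$, shifting $\gr$ and $a$ by homomorphisms.
\end{definition}

A \emph{piece} of $\tau$ is a factor $f$ of some stratum, together with the
positions of its vertices in $\{0,\ldots,\ell\}$. Let $\out(f)\subseteq G(\tau)$
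consist of the operations needed to produce $f$. These are the cuts at those ends of
$f$ which are not ends of $\tau$, and the omissions of the vertices which $f$ skips.
Let $\inn(f)=G(f)\subseteq G(\tau)$. Then
\begin{equation}\label{factor}
f\text{ is a factor of the stratum }\s\iff
\out(f)\subseteq\s\text{ and }\inn(f)\cap\s=\varnothing.
\end{equation}

\begin{definition}[Implicit atlas on a flow category diagram]
This consists of sets $\bar A(\tau)$ and, on each $X(\tau)^\s$, an atlas of
dimension $d(\tau)-|\s|$ indexed by $\coprod_{\out(f)\subseteq\s}\bar A(f)$. Points
of its thickenings $X(\tau)^\s_I$ have types containing $\s$, preserved by
$\Gamma_I$ and $\psi_{IJ}$. The boundary consists of the points of type other than
$\s$. We require the following, with mutually compatible identifications.
\begin{enumerate}
\item[(F1)] At a point of type $\ttt$, the manifold $B$ in (A3) is open in some
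$[0,\infty)^{\ttt\setminus\s}\times\RR^j$. The type of a point of $B\times D$
consists of $\s$ and those $g\in\ttt\setminus\s$ whose coordinate $b_g$ vanishes.
\item[(F2)] For $\s\subseteq\ttt$, the points whose type contains $\ttt$ form closed
subsets of the $X(\tau)_I^\s$, and these form a subatlas of the atlas on
$X(\tau)^\ttt$.
\item[(F3)] Let $g$ have factors $f_1,f_2$, with strata $\s_1,\s_2$. The product
atlas on $X(f_1)^{\s_1}\times X(f_2)^{\s_2}$ is a subatlas of the atlas on
$X(\tau)^{\{g\}\sqcup\s_1\sqcup\s_2}$.
\end{enumerate}
\emph{Coherent orientations} are sections $\omega(\tau)$ of $\oo_{X(\tau)}$ whose
boundary orientation on $X(\tau)^{\{g\}}$ is
$\epsilon(g)\,\omega(f_1)\times\omega(f_2)$.
\end{definition}

\begin{definition}[Unital diagram]
Let $\Sigma$ be simplicial. We call $X$ \emph{unital} if the following hold for
each vertex $v$, with degenerate edge $v^1$. Each $X(v^1,p,p)$ is one regular point
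with $\omega=1$. If $p\ne q$ and $X(v^1,p,q)\neq\varnothing$, then $a(p)<a(q)$ and
$X(v,p,q)\ne\varnothing$.
\end{definition}

These conditions are among the hypotheses under which $\HH(X)$ is defined in
\cite{P}.

\subsection{Collars}

Fix $\tau$ with $X=X(\tau)$ nonempty. Suppose that for each piece $f$ the set
$\bar A(f)$ has been replaced by a finite subatlas on $X(f)$. Put
$A(\tau)=\coprod_f\bar A(f)$, over all pieces. For $\alpha\in\bar A(f)$, write
$\out(\alpha)=\out(f)$ and $\inn(\alpha)=\inn(f)$.

\begin{definition}[Collared atlas]
For $I\subseteq A(\tau)$, put $\s_I=\bigcup_{\alpha\in I}\out(\alpha)$ and
\begin{align*}
\square_I&=\bigl\{c\in[0,1]^{G(\tau)}\bigm|c_g>0\text{ for }g\in\s_I,\ \
c_g<1\text{ for }g\in\textstyle\bigcup_{\alpha\in I}\inn(\alpha)\bigr\},\\
\hat X_I&=\bigl\{(x,c)\in X_I^{\s_I}\times\square_I\bigm|
\text{the type of }x\text{ contains }\supp c\bigr\}.
\end{align*}
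If $\s_I$ is not a stratum, $\hat X_I$ is empty. The group actions, the maps
$s_\alpha$ and $\psi_{IJ}$, and the regular loci are defined through $x$. Let
$\hat U_{IJ}\subseteq\hat X_I$ be the locus where $c\in\square_J$ and
$x\in U_{IJ}^{\s_J}$. The boundary is the union of the \emph{faces}
$\partial_g\hat X_I=\{c_g=1\}$. Put $\hat X(\tau)=\hat X_\varnothing$.
\end{definition}

\begin{lemma}[Faces are products]\label{collar}
These data form an implicit atlas of dimension $d(\tau)$ on $\hat X(\tau)$. Let
$g\in G(\tau)$ have factors $f_1,f_2$. Call an index \emph{idle} if it lies outside
$A(f_1)\sqcup A(f_2)\subseteq A(\tau)$. Then $\partial_g\hat X_I$ is empty if $I$
contains an idle index. The other indices give the product atlas on
$\partial_g\hat X(\tau)=\hat X(f_1)\times\hat X(f_2)$.
\end{lemma}

\begin{proof}
Over $\square_J$, the spaces and maps indexed by subsets of $J$ come from the single
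atlas on $X^{\s_J}$, by (F2). They are obtained by multiplying by $\square_J$ and
restricting to an invariant closed set. This gives (A1), (A2), and the first two
assertions of (A3).

For the local model, use (F1) at a point of type $\ttt$. Nearby, $c_g=0$ for
$g\notin\ttt$. For $g\in\ttt\setminus\s_J$, the pair $(b_g,c_g)$ is subject to
$b_gc_g=0$, so it is parameterized by $b_g-c_g\in[-1,\infty)$. For $g\in\s_J$, use
$-c_g\in[-1,0)$ as a coordinate. The effect is to replace $B$ by an open subset of
$[-1,\infty)^\ttt\times\RR^j$. This is a manifold of dimension $d(\tau)+\dim E_I$
whose boundary is the locus where some $c_g=1$.

For (A4), take $(x,c)\in\hat X(\tau)$ and put $\s=\{g:c_g=1\}$. By (F3), the product
of the atlases $\bar A(f)$, over the factors $f$ of $\s$, is a subatlas on $X^\s$.
So $x\in V_I$ for a set $I$ of such indices. By \eqref{factor}, $c\in\square_I$.

Finally, suppose $\partial_g\hat X_I$ is nonempty and $\alpha\in I\cap\bar A(f)$.
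Then $\out(f)\cup\{g\}$ is a stratum and $g\notin\inn(f)$. By \eqref{factor}, $f$ is
a factor of this stratum, and so it is a piece of $f_1$ or of $f_2$. On the face we
have $c=(1,c_1,c_2)$ with $c_i\in[0,1]^{G(f_i)}$, all other coordinates being zero.
For $I=I_1\sqcup I_2$, the condition $c\in\square_I$ says exactly that
$c_i\in\square_{I_i}$. So (F3) gives the product description.
\end{proof}

The coordinates in this proof identify $\oo_{\hat X(\tau)}$ with the pullback of
$\oo_{X(\tau)}$, matching inward normals. So the $\omega(\tau)$ pull back to coherent
orientations on the collared spaces.

Let $N(\tau)$ be the branched space of $\hat X(\tau)$. By Lemmas \ref{funct} and
\ref{collar}, its boundary is the union of the closed faces
\begin{equation}\label{face}
\partial_gN(\tau)=N(f_1)\times N(f_2)\times
\prod_{\alpha\text{ idle}}(\RR_{<0}\times E_\alpha).
\end{equation}
These identifications are associative. Two faces $\partial_gN$ and $\partial_{g'}N$
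meet only if $\{g,g'\}$ is a stratum.

\subsection{Coherent perturbations}

\begin{definition}[Perturbation]
A \emph{perturbation} for $\tau$ consists of a finite subatlas of $\bar A(\tau)$, a
global chart $(\rho,M,r)$ for $\hat X(\tau)$ with section $F$, a section $\omega$ of
$\oo$ over $M$ equal to $\pi^*\omega(\tau)$ on $Z$, and a continuous map
$\nu:M\to W$. We require:
\begin{enumerate}
\item[(P1)] The set $K=\{z\in M:F(z)+u\nu(z)=0\text{ for some }u\in[0,1]\}$ is
compact.
\item[(P2)] If $d(\tau)<0$, then $F+\nu$ has no zeros.
\end{enumerate}
\end{definition}

For any $\nu$, the set $K$ is closed in $M$ and contains $Z$.

Perturbations for the factors of $g$ give \emph{product data}
$(\rho,M,r,\omega,\nu)_g$ on the face \eqref{face}. On idle indices we put
$\rho_\alpha=r_\alpha=-1$ and $\nu_\alpha=0$, as in \eqref{idle}, and we put
$\omega_g=\epsilon(g)\,\omega_1\times\omega_2$. Define $K_g$ from these data as in
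(P1). It is a closed subset of $K(f_1)\times K(f_2)\times\{\text{point}\}$, so it is
compact.

\begin{definition}[Coherent system]
A \emph{coherent system} is a $\Pi$-invariant choice of perturbations for all $\tau$
with $X(\tau)\ne\varnothing$, such that for each $g\in G(\tau)$:
\begin{enumerate}
\item[i.] $\rho=\rho_g$ on $\partial_g\hat X(\tau)$, and $K\cap\partial_gN=K_g$;
\item[ii.] $(r,\omega,\nu)=(r,\omega,\nu)_g$ on a neighborhood of $K_g$ in
$\partial_gN$.
\end{enumerate}
\end{definition}

\begin{proposition}[Coherent systems extend]\label{extend}
Every coherent system over a subcomplex of $\Sigma$ extends over $\Sigma$.
\end{proposition}

\begin{proof}
Every piece of $\tau$ other than $\tau$ has fewer strata than $\tau$. We induct on
the number of strata, treating one triple in each free $\Pi$-orbit. Choose any
finite subatlas of $\bar A(\tau)$.

\emph{Step 1: the boundary data agree.} Suppose $\{g,g'\}$ is a stratum, and form
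the product data over its factors, with compact set $K_{gg'}$. Coherence for the
factors of $g$ shows that $K_g\cap\partial_{g'}N=K_{gg'}$. It also shows that the
data for $g$ restrict on $\partial_gN\cap\partial_{g'}N$ to these product data near
$K_{gg'}$, and that $\rho_g$ does so on the whole corner of $\hat X(\tau)$. The same
holds with $g$ and $g'$ exchanged.

\emph{Step 2: the chart.} By Step 1, the $\rho_g$ form a cutoff on
$\partial\hat X(\tau)$. Extend it by Lemma \ref{cutoff}; this determines $Z$. The
compact set
\[
K_*=Z\cup\bigcup_gK_g
\]
meets $\partial_gN$ exactly in $K_g$. So on any small enough second countable open
neighborhood $M$ of $K_*$, the product data are defined on each $M\cap\partial_gN$
and agree on overlaps. This defines $r$, $\omega$, and $\nu$ on
$\partial M=M\cap\partial N$.

The section $\omega$ is now prescribed on the closed set $Z\cup\partial M$,
consistently because the orientations are coherent. A section of a sheaf over a
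closed subset of a metrizable space extends to a neighborhood. We replace $M$ by
such a neighborhood. Then we extend $r$ from $\partial M\cup(M\cap N_0)$ by the
Tietze theorem.

\emph{Step 3: compactness.} Extend $\nu$ from $\partial M$ to $\nu':M\to W$, and let
$K'$ be the associated closed set. Let $O$ be a relatively compact open neighborhood
of $K_*$ in $M$. The closed set $K'\setminus O$ misses $\partial M$. Choose
$\chi:M\to[0,1]$ equal to $1$ on $\partial M$ and to $0$ on $K'\setminus O$, and put
$\nu=\chi\nu'$. Then $K\subseteq K'$. On $K'\setminus O$ we have $\nu=0$ and
$F\ne0$. So $K\subseteq O$, and (P1) holds.

\emph{Step 4: removing zeros.} If $d(\tau)\le0$, every operation has a factor of
negative dimension, by \eqref{dims}. By (P2) for that factor, $F+\nu$ has no zeros
on $\partial M$. So its zero set has a compact neighborhood
$C\subseteq M\setminus\partial M$. If $d(\tau)<0$, then
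\[
\dim C\le d(\tau)+\dim W<\dim W.
\]
By (D2), the restriction of $F+\nu$ to the frontier of $C$ extends to a map
$C\to W\setminus0$. Redefine $\nu$ on $C$ so that $F+\nu$ is this map. Now (P2)
holds. We have changed $\nu$ only on a compact set disjoint from $\partial M$, so
(P1) and coherence persist.
\end{proof}

\subsection{Definition of the complexes}

Fix a coherent system. If $d(\tau)=0$, the zero set of $F+\nu$ is compact by (P1),
and it misses $\partial M$ as in Step 4. We define
\[
m(\tau)=\bigl\langle\omega,[F+\nu]\bigr\rangle\in R.
\]
Put $m(\tau)=0$ if $d(\tau)\ne0$ or $X(\tau)=\varnothing$, and define
\[
\phi_\sigma(p)=\sum_qm(\sigma,p,q)\,q.
\]
By the finiteness conditions on the diagram and $\Pi$-invariance, this extends to an
$R[[\Pi]]$-linear map of Novikov modules. It has degree $1-\dim\sigma$.

\begin{lemma}[Boundary relation]\label{relation}
The maps $\phi_\sigma$ satisfy \eqref{master}.
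\end{lemma}

\begin{proof}
Let $d(\tau)=1$. The zero set of $F+\nu$ is compact and $\omega$ is defined on all
of it, so $\langle\omega,\partial[F+\nu]\rangle=0$.

The zeros on $\partial_gN$ lie in $K_g$, near which the data are products. There are
none where two faces meet, because the dimensions of the factors then sum to $-1$.
Likewise there are none on $\partial_gN$ unless $d(f_1)=d(f_2)=0$. In that case the
face contributes $\epsilon(g)m(f_1)m(f_2)$, by \eqref{face} and the product formula
for Euler classes. Hence
\[
\sum_{g\in G(\tau)}\epsilon(g)\,m(f_1)\,m(f_2)=0.
\]
Operations outside $G(\tau)$ have an empty factor and contribute nothing to
\eqref{master}. So, up to the sign $(-1)^{\gr(p)}$, this is the $(p,q)$ entry of
\eqref{master}.
\end{proof}

\begin{lemma}[Flow spaces without boundary]\label{count}
If $d(\tau)=0$ and $\partial X(\tau)=\varnothing$, then
$m(\tau)=\langle\omega(\tau),[X(\tau)]^\vir\rangle$. In particular, if $X(\tau)$ is
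regular of dimension zero, then $m(\tau)$ is its signed count.
\end{lemma}

\begin{proof}
No operation has all its factors nonempty, so $K$ misses $\partial N$. The zeros of
the homotopy $F+u\nu$ lie in the compact set $K$. So
$m(\tau)=\langle\omega,[F]\rangle$. A zero-dimensional manifold has no boundary, so
the last assertion follows from Theorem \ref{main}(I).
\end{proof}

\subsection{Properties}

\begin{proof}[Proof of Theorem \ref{main}{\rm(II)}]
By Proposition \ref{extend} and Lemmas \ref{relation} and \ref{count}, only the
assertions about $\HH(X)$ remain. We use one observation repeatedly. Pull the
diagram back along a map from the semisimplicial $2$-simplex $\Delta^2$ to $\Sigma$.
Any coherent system over $\partial\Delta^2$ extends over $\Delta^2$. So by
\eqref{master} its three chain maps satisfy
\begin{equation}\label{triangle}
\phi_{12}\phi_{01}\simeq\phi_{02}.
\end{equation}

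Let $\DD,\DD'$ be coherent systems over a vertex $v$. Pull back along the degenerate
edge $\Delta^1\to\Sigma$ at $v$, put $\DD$ and $\DD'$ at the two ends, and extend.
This gives a chain map $\phi_{\DD'\DD}$.

By unitality and Lemma \ref{count}, $\phi_{\DD'\DD}=1-\eta$, where the $(p,q)$ entry
of $\eta$ vanishes unless $X(v,p,q)\ne\varnothing$. This relation between $p$ and
$q$ is transitive and strictly increases action. For each $p$, only finitely many
such $q$ lie below a given action level. So $\sum_k\eta^k$ converges, and
$\phi_{\DD'\DD}$ is invertible.

Apply \eqref{triangle} to the constant $2$-simplex at $v$. For all choices of
extensions, we get $\phi_{\DD''\DD'}\phi_{\DD'\DD}\simeq\phi_{\DD''\DD}$. In
particular $\phi_{\DD\DD}$ is invertible and idempotent up to homotopy, so it is
homotopic to the identity. It follows that the homotopy class of $\phi_{\DD'\DD}$
does not depend on the extension, and that these classes form a transitive system of
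isomorphisms.

Next apply \eqref{triangle} to the two degenerate $2$-simplices on an edge of
$\Sigma$. It shows that these isomorphisms intertwine the chain maps which any two
systems assign to that edge. So $\HH(X)$ is well defined up to canonical
isomorphism, and it sends degenerate edges to identities.

Finally, coherent systems can be pulled back, and their scalars extended. A system
for a subatlas or a shrinking is also one for the original atlas. In each case the
numbers $m(\tau)$ are preserved.
\end{proof}

\section{$S^1$-localization}\label{sec:loc}

In this section, we prove Theorem \ref{main}(III).

An atlas is \emph{$S^1$-equivariant} if $S^1$ acts on each $X_I$, commuting with
$\Gamma_I$ and the maps $\psi_{IJ}$, and preserving the functions $s_\alpha$, the
regular loci, boundaries, and types. It is \emph{locally $S^1$-orientable} if
stabilizers in $S^1$ act trivially on $\oo_X$. An action is \emph{almost free} if
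its stabilizers are finite; for $S^1$ this means that it has no fixed points.

For an equivariant atlas, $S^1$ acts on $N$ through $x$. The map $\pi$ is
equivariant and $(t,e)$ is invariant.

\subsection{Dimension of the quotient}

\begin{lemma}\label{dim}
Let $S^1$ act on a locally compact separable metrizable space $Y$ of dimension
$\le n$. Then $\dim Y/S^1\le n$. If there are no fixed points, then
$\dim Y/S^1\le n-1$.
\end{lemma}

\begin{proof}
Let $Y_k$ be the set of points with stabilizer $\ZZ/k$. It is open in the fixed set
of $\ZZ/k$, and hence locally compact. A free action of a compact Lie group on a
completely regular space is a locally trivial principal bundle \cite{Gl}. So
$Y_k/S^1$ is a countable union of compact sets $C$ for which $C\times[0,1]$ embeds
in $Y$. By (D1) and (D3), $\dim C\le n-1$. The rest of $Y/S^1$ is a closed copy of
the fixed set of $S^1$. Now apply (D1).
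\end{proof}

All of our extension arguments can be made invariantly. Invariant closed sets have
arbitrarily small invariant neighborhoods, since $S^1$ is compact. The theorems of
Tietze and Urysohn can be applied on the quotients. In particular, invariant cutoffs
extend, and invariant global charts exist.

\subsection{Localization for virtual fundamental classes}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}{\rm(III)}]
Choose an invariant global chart. The fixed points form a closed invariant subset of
$M$, and so do the points whose stabilizer acts nontrivially on $\oo$. Both sets miss
$Z$ by hypothesis, so we may delete them. Then $\oo$ descends along the proper map
$\varpi:M\to M/S^1$, and $F=\bar F\circ\varpi$ for a map $\bar F:M/S^1\to W$. By
Lemma \ref{dim} and (H1), $\varpi_*([N]|_M)=0$. Hence
\[
\varpi_*[F]=\bar F^*\theta\cap\varpi_*([N]|_M)=0
\]
in the homology of $Z/S^1$. Now push forward to $X/S^1$.
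\end{proof}

\subsection{Localization for homology}

Let $S^1$ act on a unital flow category diagram and its atlas, diagonally on
products. A \emph{splitting} consists of $\Pi$-invariant partitions
$X(\tau)=X^0(\tau)\sqcup X^1(\tau)$ into closed sets, such that a point of
$X(f_1)\times X(f_2)$ lies in $X^0(\tau)$ iff its components lie in $X^0(f_1)$ and
$X^0(f_2)$. We assume that $X^1$ has no fixed points. The points $X(v^1,p,p)$ are
fixed, so $X^0$ is unital.

The diagram $X^0$ inherits the atlas, with $X^1$ deleted. Concretely, a perturbation
for $X^0(\tau)$ lives in the same space $N(\tau)$, but $\rho$ is defined only on
$\hat X^0(\tau)$, the set $M$ avoids $\pi^{-1}(\hat X^1(\tau))$, and $M=\varnothing$
if $X^0(\tau)=\varnothing$. Products preserve these conditions. So
\S\ref{sec:floer} applies unchanged, and gives $\HH(X^0)$ with the properties in
Theorem \ref{main}(II).

\begin{proof}[Proof of the second assertion of Theorem \ref{main}{\rm(III)}]
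We construct an $S^1$-invariant coherent system for $X$ in which each $M$ is a
disjoint union of open sets $M^0\sqcup M^1$, such that:
\begin{enumerate}
\item[i.] $\pi(M^i\cap N_0)\subseteq\hat X^i(\tau)$, and $M^0=\varnothing$ if
$X^0(\tau)=\varnothing$;
\item[ii.] $M^1$ has no fixed points;
\item[iii.] $F+\nu$ has no zeros on $M^1$ if $d(\tau)\le0$.
\end{enumerate}
For product data, the part with superscript $0$ is the product of the parts with
superscript $0$, and the rest has superscript $1$. We include agreement of these
partitions near $K_g$ in the coherence condition.

Follow the proof of Proposition \ref{extend}, making every choice invariantly. In
Step 2, the induction hypothesis partitions $K_*$ into disjoint invariant compact
sets $K_*^0$ and $K_*^1$ which satisfy (i) and (ii). Small disjoint invariant
neighborhoods $M^0$ and $M^1$ of these sets then satisfy (i) and (ii) as well. Step
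3 is unchanged.

In Step 4, take $C$ invariant and apply (D2) on the quotient. Lemma \ref{dim} gives
\[
\dim M^0/S^1\le d(\tau)+\dim W,\qquad\dim M^1/S^1\le d(\tau)+\dim W-1.
\]
So we can remove all zeros from $M^0$ when $d(\tau)<0$, and from $M^1$ when
$d(\tau)\le0$. This completes the induction.

The restrictions to the sets $M^0$ form a coherent system for $X^0$. By (iii), the
two systems have the same numbers $m(\tau)$. So they define the same complexes and
the same maps, and $\HH(X)=\HH(X^0)$.

This induction also extends any system of this kind given over a subcomplex.
Applying it to degenerate edges shows that the identification commutes with the maps
$\phi_{\DD'\DD}$. It is therefore canonical.
\end{proof}

\end{document}
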